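\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, url, enumerate}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}

\title{Common and uncommon theta graphs via spectral interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is \emph{common} if, among all red/blue colourings of the edges of a large complete graph, a random one has asymptotically the fewest monochromatic copies of $H$. Every cycle is common, by results of Goodman (1959) and Sidorenko (1989). The next simplest $2$-connected graphs are the theta graphs, formed by three internally disjoint paths with the same ends. In the non-bipartite case, their commonality was known only for special path lengths.

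We classify the common non-bipartite theta graphs, up to finitely many cases. Namely, suppose that the even cycle of such a graph has length $h$ and its shorter odd cycle has length $g$. If $h\geq 2g$, then the graph is uncommon. If $h<2g$ and the graph is large enough, then it is common.

This decides, for all but finitely many graphs, an instance of a problem of Grzesik, Lee, Lidick\'y, and Volec on gluing odd cycles. We also show that two odd cycles glued along an edge form a common graph exactly when their lengths agree. The main tool is eigenvalue interlacing, which makes the odd cycles in the two colours cancel up to a controlled error.
\end{abstract}

\section{Introduction}
A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to\mathbb{R}$, and a \emph{graphon} is a kernel with values in $[0,1]$. The \emph{homomorphism density} of a graph $H$ in $W$ is
\begin{align*}
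 t_H(W):=\int \prod_{ij\in E(H)}W(x_i,x_j)\prod_{i\in V(H)}dx_i.
\end{align*}
A graphon $W$ and its complement $1-W$ describe the limit of a sequence of $2$-edge-colourings of complete graphs; see~\cite{L12}. The graph $H$ is \emph{common} if every graphon $W$ satisfies
\begin{align}\label{eq:common}
 t_H(W)+t_H(1-W)\geq 2^{1-e(H)},
\end{align}
where the right-hand side is the value given by the random colouring. Otherwise $H$ is \emph{uncommon}.

Goodman~\cite{G59} showed that the triangle is common. Erd\H{o}s~\cite{E62} conjectured the same for all complete graphs, and Burr and Rosta~\cite{BR80} for all graphs. After the counterexamples of Thomason~\cite{T89} and Sidorenko~\cite{S89}, the central problem became that of deciding which graphs are common. It remains wide open. No graph containing $K_4$ is common~\cite{JST96}, while common graphs may have any chromatic number~\cite{KVW25}.

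All cycles are common~\cite{S89}, so the first $2$-connected graphs for which the problem is open are those with one more edge than vertices. These are the \emph{theta graphs} $\Theta(a,b,c)$, where two vertices are joined by internally disjoint paths of lengths $a$, $b$, and $c$, at most one of which equals $1$. Bipartite theta graphs satisfy Sidorenko's inequality, as noted in~\cite[Section~5]{KNRS26}, and hence are common. A non-bipartite theta graph has one even cycle and two odd cycles. Our main result shows that its commonality is decided by comparing two of their lengths.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $H$ be a non-bipartite theta graph, let $h$ be the length of its even cycle, and let $g$ be the length of a shortest odd cycle.
\begin{enumerate}[(i)]
 \item If $h\geq 2g$, then $H$ is uncommon.
 \item If $h<2g$ and $e(H)\geq n_0$, then $H$ is common.
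\end{enumerate}
\end{theorem}

When the two odd cycles have the same length, no assumption on the size is needed.

\begin{theorem}\label{thm:equal}
A theta graph with two odd cycles of the same length is common.
\end{theorem}

If cycles of odd lengths $g<g'$ are glued along an edge, then $h=g+g'-2\geq 2g$. The two theorems therefore give the following.

\begin{corollary}\label{cor:edge}
Two odd cycles glued along an edge form a common graph if and only if they have the same length.
\end{corollary}

For example, a triangle and a pentagon sharing an edge form a $2$-connected uncommon graph on six vertices. We do not compute $n_0$, so the classification stops short of being complete: finitely many theta graphs with $h<2g$ are left undecided. The smallest is $\Theta(1,3,4)$. We expect all of them to be common.

\medskip

A non-bipartite theta graph consists of two odd cycles glued along a path. Sidorenko~\cite{S96} obtained common graphs by gluing triangles along vertices or along edges. Grzesik, Lee, Lidick\'y, and Volec~\cite{GLLV22} extended this to copies of a fixed odd cycle and asked about more general ways of gluing. Behague, Morrison, and Noel~\cite{BMN24} answered this in part, with a sufficient condition based on entropy. The `if' part of Corollary~\ref{cor:edge} is contained in these works. To our knowledge, the only non-bipartite theta graph with odd cycles of different lengths that was known to be common is the house $\Theta(1,3,2)$. This was proved with flag algebras in~\cite{R16,GLLV22} and recently by hand by Chen~\cite{C26}. Theorem~\ref{thm:main} treats all remaining path lengths, with the finitely many exceptions above.

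The validity of~\eqref{eq:common} near $W=1/2$ was studied by Cs\'oka, Hubai, and Lov\'asz~\cite{CHL23} and by Hancock, Kr\'al', Krnc, and Volec~\cite{HKKV23}. A comparison of the even girth with twice the odd girth already appears in~\cite[Theorem~4.1]{CHL23}. There it comes from pairs of odd cycles with at most one common vertex, which a theta graph does not have. In our setting it comes from the interaction of a single odd cycle with the edge density. Trading odd cycles against edge density is the idea behind the uncommon graphs of Sidorenko~\cite{S89} and of Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek, and Thomason~\cite{JST96}, and we use it to prove Theorem~\ref{thm:main}(i).

\medskip

Most of our work goes into Theorem~\ref{thm:main}(ii). The odd cycles can contribute far more to each colour than the even cycle does, so they have to be cancelled between the colours rather than bounded. We separate the principal eigenvalue of each colour and compare the remaining eigenvalues, by interlacing, with those of a single operator. The resulting error is smaller than the gain in the principal eigenvalues, unless one colour is close to a complete bipartite graph. That case reduces to an inequality for $2\times 2$ matrices. Spectral expansions of this general kind were used for other common graphs in~\cite{KVW25}. Our argument also yields a sharp stability theorem, stated in Section~\ref{sec:stability}.

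\section{Preliminaries}\label{sec:prelim}

Throughout, $H=\Theta(a,b,c)$ is non-bipartite and is labelled so that $a\leq b$ and $a\equiv b\not\equiv c\pmod 2$. We write
\begin{align*}
 n:=a+b+c,\qquad h:=a+b,\qquad g:=a+c,\qquad g':=b+c.
\end{align*}

We identify a kernel $K$ with its integral operator on $L^2$. Thus $K^\ell$ is the kernel of the $\ell$-th power of this operator, $\|K\|$ is the operator norm, and $\|K\|_2$ is the $L^2$-norm of the function $K$. Let $\one$ be the constant function and let $(f\otimes f)(x,y):=f(x)f(y)$. For three kernels, put $\langle X,Y,Z\rangle:=\int X(x,y)Y(x,y)Z(x,y)\,dxdy$, so that
\begin{align*}
 t_H(K)=\langle K^a,K^b,K^c\rangle.
\end{align*}
If $K=\sum_i\mu_i\,\varphi_i\otimes\varphi_i$ is a finite sum with orthonormal $\varphi_i$, then
\begin{align}\label{eq:triple}
 t_H(K)=\sum_{i,j,k}\mu_i^a\mu_j^b\mu_k^c\,T_{ijk}^2,\qquad\text{where } T_{ijk}:=\int\varphi_i\varphi_j\varphi_k.
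\end{align}
For any graph $F$, let $m_F(U):=\frac12\big(t_F(1+U)+t_F(1-U)\big)$. The substitution $U=2W-1$ shows that $F$ is common if and only if $m_F(U)\geq 1$ for all kernels $U$ with $|U|\leq 1$.

\medskip

We first dispose of the two easier statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $k=n^2$ and let $s_1,\dots,s_k:[0,1]\to\{-1,1\}$ be independent uniform signs. Consider $U=\tau+\varepsilon\sum_{i=1}^k s_i\otimes s_i$. Since $\int s_is_js_l=0$ for all $i,j,l$, formula~\eqref{eq:triple} gives
\begin{align*}
 t_H(1\pm U)=(1\pm\tau)^n+k\Big((1\pm\tau)^c\varepsilon^h\pm(1\pm\tau)^b\varepsilon^g\pm(1\pm\tau)^a\varepsilon^{g'}\Big).
\end{align*}
Take $\tau=-\varepsilon^g$ with $\varepsilon>0$ small, so that $|U|\leq 1$. The two terms containing $\varepsilon^{g'}$ have a negative sum, and $\varepsilon^h\leq\varepsilon^{2g}$. Hence, as $\varepsilon\to0$,
\begin{align*}
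 m_H(U)\leq 1+\left(\binom n2+k-kb\right)\varepsilon^{2g}+O(\varepsilon^{4g}).
\end{align*}
The assumption $h\geq 2g$ means that $b\geq a+2c\geq 3$, so the coefficient of $\varepsilon^{2g}$ is negative.
\end{proof}

Let $P_\ell$ be the path with $\ell$ edges. Let $q_{\ell,d}(U)$ be the sum of $t_F(U)$ over all spanning subgraphs $F$ of $P_\ell$ with exactly $2d$ edges. Kim and Lee~\cite{KL24} proved that $q_{\ell,d}(U)\geq0$ for every kernel $U$ and all $1\leq d\leq \ell/2$.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Here $a=b$. The Cauchy--Schwarz inequality gives $t_{C_g}(K)^2\leq t_H(K)\,t_{P_c}(K)$ for every nonnegative kernel $K$. Apply this to $K=1\pm U$ and use Cauchy--Schwarz again to get
\begin{align}\label{eq:CS}
 m_{C_g}(U)^2\leq m_H(U)\,m_{P_c}(U).
\end{align}
As in~\cite{KL24}, we expand over subgraphs with an even number of edges. A subgraph of $C_g$ with $2d$ edges lies in exactly $g-2d$ of the $g$ spanning paths, and so
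\begin{align*}
 m_{C_g}(U)=1+\sum_{d=1}^{(g-1)/2}\frac{g}{g-2d}\,q_{g-1,d}(U)\geq 1+\sum_{d=1}^{(g-1)/2}q_{g-1,d}(U)=m_{P_{g-1}}(U)\geq 1.
\end{align*}
By the spectral theorem, $m_{P_\ell}(U)$ is the $\ell$-th moment of a probability measure on $\mathbb{R}$ that does not depend on $\ell$. As $g-1$ is even and $c\leq g-1$, it follows that
\[
 m_{P_c}(U)\leq m_{P_{g-1}}(U)^{c/(g-1)}\leq m_{C_g}(U).
\]
Now~\eqref{eq:CS} gives $m_H(U)\geq m_{C_g}(U)\geq1$.
\end{proof}

It remains to consider $a<b$ and $h<2g$, which we assume from now on. These conditions imply
\begin{align}\label{eq:lengths}
 a+2\leq b\leq a+2c-2,\qquad c\geq2,\qquad 4\leq h\leq 2g-2,\qquad g>n/3.
\end{align}
For a kernel $U$, let $V$ be its compression to the space $\one^\perp$ of functions with mean zero, and let
\begin{align*}
 D(U):=\|U\one\|_2^2+\tr V^h.
\end{align*}
If $|U|\leq1$, then $\tr V^2\leq 1$ and $0\leq D(U)\leq2$. Splitting off the projection onto $\one$ on either side of $U$ also shows that
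\begin{align}\label{eq:UV}
 \|U\|\leq\|V\|+2\|U\one\|_2.
\end{align}
Together with Theorem~\ref{thm:equal}, the following statement implies Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:ineq}
There are absolute constants $n_0$ and $\varepsilon_0>0$ such that, if $a<b$, $h<2g$, and $n\geq n_0$, then every kernel $U$ with $|U|\leq 1$ satisfies
\begin{align*}
 t_H(1+U)+t_H(1-U)\geq 2+\varepsilon_0D(U).
\end{align*}
\end{theorem}

Both sides are continuous in $U$ with respect to the $L^2$-norm. We may therefore assume that $U$ is a step function with $M\geq2$ parts of equal measure, and work on the uniform probability space with $M$ points. Put
\begin{align*}
 R:=1+U,\qquad B:=1-U,\qquad \tau:=t_{K_2}(U),\qquad\lambda:=\|U\|\leq1.
\end{align*}
Let $\rho=\mu_0\geq\mu_1\geq\dots\geq\mu_{M-1}$ be the eigenvalues of $R$, with orthonormal eigenfunctions $\varphi=\varphi_0,\varphi_1,\dots,\varphi_{M-1}$. By the Perron--Frobenius theorem, $\rho=\|R\|$ and we may take $\varphi\geq0$. Define
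\begin{align*}
 N:=R-\rho\,\varphi\otimes\varphi,\qquad \eta:=\rho-(1+\tau)\geq0,\qquad\delta:=\|\varphi-\one\|_2\leq\sqrt2.
\end{align*}
The corresponding objects for $B$ are denoted by $\bar\rho$, $\bar N$, $\bar\eta$, and so on. Every statement about $R$ applies to $B$ once $\tau$ and $V$ are replaced by $-\tau$ and $-V$. Finally, let $\nu_1\geq\dots\geq\nu_{M-1}$ be the eigenvalues of $V$.

\begin{lemma}\label{lem:spec}
The following hold.
\begin{enumerate}[(a)]
 \item $|\mu_i|\leq\lambda$ for $i\geq1$, and $\tr N^2\leq1$.
 \item $\mu_i\leq\nu_i$ for $i\geq1$, and $\sum_{i\geq1}(\nu_i-\mu_i)=\eta$. If $\lambda<1$, then $|\tr N^\ell-\tr V^\ell|\leq\eta/(1-\lambda)$ for all $\ell\geq1$.
 \item $(\rho-\lambda)\delta^2\leq2\eta$.
 \item $|\mu_i|\,\|\varphi_i\|_\infty\leq2$ for $i\geq0$, and $\|N(x,\cdot)\|_2\leq\min\{2,1+\delta\}$ for all $x$. Moreover, $|N^\ell|\leq4$ pointwise for $\ell\geq2$.
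\end{enumerate}
\end{lemma}
\begin{proof}
The compression of $R$ to $\one^\perp$ is $V$. Cauchy's interlacing theorem thus gives $\mu_i\leq\nu_i\leq\lambda$ for $i\geq 1$. Also $\mu_i\geq-\lambda$, since $R-U$ is positive semidefinite. As $\rho\,\varphi\otimes\varphi$ is a best rank-one approximation of $R$, we have $\|N\|_2\leq\|R-1\|_2\leq1$. This proves~(a).

The identity $\tr R=1+\tau+\tr V$ gives the sum in~(b). The last claim of~(b) then follows from the mean value theorem and the bound $\ell\lambda^{\ell-1}\leq1/(1-\lambda)$.

For~(c), we may assume $\rho>\lambda$. Then
\begin{align*}
 \eta=\sum_{i\geq1}(\rho-\mu_i)\langle\one,\varphi_i\rangle^2\geq(\rho-\lambda)\big(1-\langle\one,\varphi\rangle^2\big)\geq(\rho-\lambda)\big(1-\langle\one,\varphi\rangle\big)=(\rho-\lambda)\delta^2/2.
\end{align*}

For~(d), note that $\mu_i\varphi_i(x)=\langle R(x,\cdot),\varphi_i\rangle$ and $\|R(x,\cdot)\|_2\leq2$. The function $N(x,\cdot)$ is the projection of $R(x,\cdot)$ onto $\varphi^\perp$. Its norm is therefore at most $2$, and at most $\|R(x,\cdot)-\varphi\|_2\leq1+\delta$. Lastly, $N^\ell(x,y)=\langle N(x,\cdot),N^{\ell-2}N(y,\cdot)\rangle$.
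\end{proof}

We also need two lower bounds that hold however far $\varphi$ is from being constant.

\begin{lemma}\label{lem:perron}
Let $k,\ell\geq1$. Then $\langle\varphi^2,R^\ell\varphi^2\rangle\geq\rho^\ell$. If $k+\ell$ is even, then $\langle\varphi\otimes\varphi,R^k,R^\ell\rangle\geq\rho^{k+\ell}$.
\end{lemma}
\begin{proof}
We use only the nonnegativity of $R$. Let $S=\{\varphi\geq1/2\}$ and $\psi=\varphi\one_S$, so that $\int_{S^c}\varphi^2\leq1/4$. For every $\ell\geq1$,
\begin{align*}
 \langle\psi,R^\ell\psi\rangle\geq\langle\varphi,R^\ell\varphi\rangle-2\langle\varphi\one_{S^c},R^\ell\varphi\rangle\geq\rho^\ell/2.
\end{align*}
Hence $\langle\varphi^2,R^\ell\varphi^2\rangle\geq\rho^\ell/8$. The case $\ell=1$ shows that the restriction $R_S$ of $R$ to $S\times S$ has an eigenvalue at least $\rho/2$. For even $k+\ell$, this gives
\[
 \langle\varphi\otimes\varphi,R^k,R^\ell\rangle\geq\tfrac14\tr R_S^{k+\ell}\geq\tfrac14(\rho/2)^{k+\ell}.
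\]
Now apply both bounds to the $j$-th tensor power of $R$, whose principal eigenpair is $(\rho^j,\varphi^{\otimes j})$. The two left-hand sides are multiplicative under tensor products. Taking $j$-th roots and letting $j\to\infty$ removes the constant factors.
\end{proof}

\section{Proof of the main theorem}

In this section we prove Theorem~\ref{thm:ineq}. Each of the three paths contributes a kernel $R^\ell=\rho^\ell\varphi\otimes\varphi+N^\ell$. We begin with a crude estimate, which will force $\rho$ to be close to $1$.

\begin{lemma}\label{lem:crude}
If $n\geq12$ and $\rho\geq1$, then $t_H(R)\geq\rho^n-24\rho^{5n/6}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:lengths}, one of $a$ and $c$ is at least $n/6\geq2$. We use Lemmas~\ref{lem:spec}(d) and~\ref{lem:perron}. If $c\geq n/6$, then
\begin{align*}
 t_H(R)=\rho^c\langle\varphi\otimes\varphi,R^a,R^b\rangle+\langle N^c,R^a,R^b\rangle\geq\rho^n-4\tr R^h,
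\end{align*}
and $\tr R^h\leq\rho^h+1\leq2\rho^{5n/6}$. If $a\geq n/6$, then we expand $R^a$ and $R^b$ instead. Since $\langle\varphi,R^c\varphi\rangle=\rho^c$ and $\langle\one,R^c\one\rangle\leq\rho^c$,
\begin{align*}
 t_H(R)\geq\rho^h\langle\varphi^2,R^c\varphi^2\rangle-4\rho^{a+c}-4\rho^{b+c}-16\rho^c\geq\rho^n-24\rho^{5n/6}.\tag*{\qedhere}
\end{align*}
\end{proof}

If $R$ is regular, so that $\varphi=\one$, then $t_H(R)$ is exactly the sum of $\rho^n$, one term for each cycle of $H$, and
\begin{align*}
 \theta:=\langle N^a,N^b,N^c\rangle.
\end{align*}
The next lemma bounds the error in general. This is one of the places where $h<2g$ is used.

\begin{lemma}\label{lem:expand}
If $\rho\geq1/2$ and $\rho^n\leq C$, then
\begin{align*}
 t_H(R)\geq\rho^n+\rho^c\tr N^h+\rho^b\tr N^g+\rho^a\tr N^{g'}+\theta-O_C\Big(\delta^2+\delta\sqrt{\tr N^h}\Big).
\end{align*}
\end{lemma}
\begin{proof}
Expand $\langle R^a,R^b,R^c\rangle$ into eight terms. Every power of $\rho$ that appears is at most $\max\{1,C\}$. The term without $N$ is $\rho^n(\int\varphi^3)^2\geq\rho^n$.

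A term with one factor $N^\ell$ is a power of $\rho$ times $\langle\varphi^2,N^\ell\varphi^2\rangle$. As $N\varphi=0$ and $\|\varphi\|_\infty\leq4$, this inner product has absolute value at most $\|\varphi^2-\varphi\|_2^2\leq16\delta^2$.

For a term with two factors $N^k$ and $N^\ell$, write $\varphi=\one+\psi$. Then
\begin{align*}
 \langle\varphi\otimes\varphi,N^k,N^\ell\rangle=\tr N^{k+\ell}+2\int\psi(x)N^{k+\ell}(x,x)\,dx+\langle\psi\otimes\psi,N^k,N^\ell\rangle.
\end{align*}
We have $\int|N^k(x,y)N^\ell(x,y)|\,dy\leq4$ and $2|\psi(x)\psi(y)|\leq\psi(x)^2+\psi(y)^2$, so the last summand has absolute value at most $4\delta^2$. For the middle one, let $j=k+\ell\in\{h,g,g'\}$. Then $|N^j(x,x)|\leq2\|N^{j-1}(x,\cdot)\|_2$, and $2j-2\geq h$ by~\eqref{eq:lengths}. Thus
\[
 \int N^j(x,x)^2dx\leq4\tr N^{2j-2}\leq4\tr N^h,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

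When $c$ is small, $\theta$ can be negative and as large in order as $\tr N^h$. We must show that it cancels only part of the even cycle.

\begin{lemma}\label{lem:theta}
We have
\begin{align}\label{eq:theta1}
 |\theta|\leq\lambda^{c-2}\Big((1+8\delta)\tr N^h-\tr N^{h+2}\Big).
\end{align}
If $c=2$ and $a\geq3$, then also
\begin{align}\label{eq:theta2}
 \theta\geq-\tfrac34(1+\delta)^2\tr N^h.
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:triple}, $\theta=\sum_{i,j,k\geq1}\mu_i^a\mu_j^b\mu_k^cT_{ijk}^2$. For $i\geq1$, let $w_i:=\sum_{j,k\geq1}\mu_k^2T_{ijk}^2$. Parseval's identity reads $\sum_{j\geq0}T_{ijk}^2=\int\varphi_i^2\varphi_k^2$. With Lemma~\ref{lem:spec}(d), it gives
\begin{align}\label{eq:w}
 w_i\leq\int\varphi_i(x)^2\|N(x,\cdot)\|_2^2\,dx-\mu_i^2T_{i0i}^2\leq(1+\delta)^2-\mu_i^2T_{i0i}^2.
\end{align}
Moreover, $T_{i0i}\geq1-\delta\|\varphi_i\|_\infty$, so $|\mu_i|T_{i0i}\geq|\mu_i|-2\delta$. Hence $\mu_i^2T_{i0i}^2\geq\mu_i^2-4\delta$ and $w_i\leq1+8\delta-\mu_i^2$. Young's inequality $|\mu_i^a\mu_j^b|\leq\frac ah\mu_i^h+\frac bh\mu_j^h$ and the symmetry of $T_{ijk}$ give $|\theta|\leq\lambda^{c-2}\sum_{i\geq1}\mu_i^hw_i$. This proves~\eqref{eq:theta1}.

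\medskip

Now let $c=2$, so that $a$ is odd and $b=a+2$. We claim that all real $x,y,z$ satisfy
\begin{align}\label{eq:sym}
 \sum_{\mathrm{sym}}x^ay^bz^2\geq-\frac34\sum_{\mathrm{sym}}x^hz^2,
\end{align}
where each sum runs over the six permutations of $x,y,z$. Given the claim, the symmetry of $T_{ijk}$ yields $\theta\geq-\frac34\sum_{i\geq1}\mu_i^hw_i$, and~\eqref{eq:theta2} follows from~\eqref{eq:w}.

Both sides of~\eqref{eq:sym} are symmetric and homogeneous of the same even degree. We may thus assume that $x=1\geq Y\geq Z$, where $Y=|y|$ and $Z=|z|$. Put $u=Y^a$ and $Q=Y^2+Z^2$. The sum on the right is at least $Q+Y^h\geq(1+u^2/2)Q$. The left-hand side equals $\operatorname{sgn}(yz)G_1+\operatorname{sgn}(z)G_2+\operatorname{sgn}(y)G_3$, where
\begin{align*}
 G_1=uZ^aQ,\qquad G_2=Z^aY^2(1+Z^2)\leq Z^aQ\leq uQ,\qquad G_3=uZ^2(1+Y^2)\leq uQ.
\end{align*}
Since $a\geq2$, we have $G_1\leq G_2$ and $G_1\leq G_3$. So the left-hand side is at least $-uQ$ unless $y$ and $z$ are both negative. In that case it is at least
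\[
 -\big(u+(1-u)Z^a\big)Q\geq-(2u-u^2)Q.
\]
As $u\leq2u-u^2\leq\frac34(1+u^2/2)$ for $u\in[0,1]$, the claim follows.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Suppose that the theorem is false. Then there is a sequence of theta graphs with $n\to\infty$, and of step kernels $U$, such that
\begin{align}\label{eq:contra}
 t_H(R)+t_H(B)<2+\varepsilon D(U),\qquad\text{where }\varepsilon\to0.
\end{align}
Asymptotic notation refers to this sequence, and we pass to subsequences freely.

Since $\rho+\bar\rho\geq2$, the larger of $\rho$ and $\bar\rho$ is at least $1$. Its $n$-th power is bounded, by Lemma~\ref{lem:crude} and~\eqref{eq:contra}. Recalling that $\rho=1+\tau+\eta$ and $\bar\rho=1-\tau+\bar\eta$, we obtain
\begin{align}\label{eq:small}
 \tau,\ \eta,\ \bar\eta=O(1/n).
\end{align}
Adding the inequalities $\|\one+U\one\|_2^2\leq\rho^2$ and $\|\one-U\one\|_2^2\leq\bar\rho^2$ then gives
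\begin{align}\label{eq:degree}
 \|U\one\|_2^2\leq\tau^2+O(\eta+\bar\eta)=O(1/n).
\end{align}
We distinguish two cases according to the distance of $\lambda$ from $1$.

\medskip
\noindent\textbf{Case 1: $n(1-\lambda)\to\infty$.}
Put $\Delta:=n(\eta+\bar\eta)=O(1)$ and $z:=\sqrt{\tr V^h}\leq1$. Parts~(b) and~(c) of Lemma~\ref{lem:spec} show that, uniformly in $\ell$,
\begin{align}\label{eq:compare}
 \delta^2,\ \bar\delta^2=o(\Delta),\qquad\tr N^\ell=\tr V^\ell+o(\Delta),\qquad\tr\bar N^\ell=(-1)^\ell\tr V^\ell+o(\Delta).
\end{align}
In particular, $\delta,\bar\delta\to0$, and the error term in Lemma~\ref{lem:expand} is $o(\Delta+z^2)$ for both colours.

Let $\lambda\to\Lambda$ and $(b+\lambda^2a)/n\to\omega\leq1$. We claim that there is a constant $\kappa$ with
\begin{align}\label{eq:kappa}
 \theta,\ \bar\theta\geq-\kappa z^2-o(\Delta+z^2)\qquad\text{and}\qquad\omega^2<2(1-\kappa).
\end{align}
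If $h$ is bounded, then $c=n-O(1)$ and $\lambda^{c-2}\to0$. By~\eqref{eq:theta1}, we can take $\kappa=0$.

Suppose instead that $h\to\infty$. By H\"older's inequality and $\tr V^2\leq1$,
\begin{align*}
 \tr V^{h+2}\geq(\tr V^h)^{h/(h-2)}\geq\|V\|^{2h/(h-2)}z^2=(\Lambda^2-o(1))z^2,
\end{align*}
where the last step uses~\eqref{eq:UV} and~\eqref{eq:degree}. If $c\geq3$, then~\eqref{eq:theta1} allows $\kappa=\Lambda(1-\Lambda^2)<1/2$, which suffices. If $c=2$, then $b=a+2$ and $\omega=(1+\Lambda^2)/2$. For $\Lambda^2\leq2/5$, we take $\kappa=3/4$ by~\eqref{eq:theta2}, and $\omega^2\leq0.49<1/2$. For $\Lambda^2\geq2/5$, we take $\kappa=1-\Lambda^2$ by~\eqref{eq:theta1}, and $\omega^2<2\Lambda^2$. This proves~\eqref{eq:kappa}.

\medskip

We now add the bounds of Lemma~\ref{lem:expand} for $R$ and $B$. By convexity and~\eqref{eq:small}, there is a constant $c_0>0$ with
\begin{align*}
 \rho^n+\bar\rho^n\geq(1+\tau)^n+(1-\tau)^n+c_0\Delta\geq2+n(n-1)\tau^2+c_0\Delta.
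\end{align*}
Also $\rho^c+\bar\rho^c\geq2$. Both $|\tr V^g|$ and $|\tr V^{g'}|$ are at most $\lambda^{g-2}$, which tends to $0$ as $g>n/3$. So in the terms for the odd cycles we may replace $\rho$ and $\bar\rho$ by $1+\tau$ and $1-\tau$, at a cost of $o(\Delta)$. Using~\eqref{eq:compare} and~\eqref{eq:kappa}, we arrive at
\begin{align}
 t_H(R)+t_H(B)-2\geq{}&n(n-1)\tau^2+c_0\Delta+2(1-\kappa)z^2-o(\Delta+z^2)\notag\\
 &+\big((1+\tau)^b-(1-\tau)^b\big)\tr V^g+\big((1+\tau)^a-(1-\tau)^a\big)\tr V^{g'}.\label{eq:sum}
\end{align}
The second line is $o(1)$, so~\eqref{eq:contra} forces $n\tau\to0$. The two coefficients in that line are therefore $(2+o(1))b\tau$ and $(2+o(1))a\tau$. By the Cauchy--Schwarz inequality, $\tr V^2\leq 1$, and~\eqref{eq:lengths},
\begin{align*}
 |\tr V^g|\leq\sqrt{\tr V^{2g-2}}\leq z\qquad\text{and}\qquad|\tr V^{g'}|\leq\sqrt{\tr V^{2g'-2}}\leq\lambda^2z.
\end{align*}
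Writing $s=n|\tau|$, we deduce from~\eqref{eq:sum} that
\begin{align*}
 t_H(R)+t_H(B)-2\geq s^2-2\omega sz+2(1-\kappa)z^2+c_0\Delta-o(s^2+z^2+\Delta).
\end{align*}
The quadratic form in $s$ and $z$ is positive definite by~\eqref{eq:kappa}. Hence the right-hand side is eventually at least a positive constant times $s^2+z^2+\Delta$. But $D(U)=O(s^2+z^2+\Delta)$ by~\eqref{eq:degree}, which contradicts~\eqref{eq:contra}.

\medskip
\noindent\textbf{Case 2: $1-\lambda=O(1/n)$.}
We show that $\liminf\,(t_H(R)+t_H(B))>2$, which again contradicts~\eqref{eq:contra}. After swapping the colours if necessary, $U$ has a unit eigenfunction $f$ with eigenvalue $\lambda$. Let $\sigma$ be the sign of $f$, with values in $\{-1,1\}$. From $\lambda\leq(\int|f|)^2$ we get $\|f-\sigma\|_2\to0$. Moreover, $\|U-\lambda f\otimes f\|_2^2\leq1-\lambda^2\to0$. By~\eqref{eq:degree}, $(\int f)^2\leq\|U\one\|_2^2/\lambda^2=O(1/n)$. Thus
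\begin{align}\label{eq:sigma}
 \|U-\sigma\otimes\sigma\|_2\to0\qquad\text{and}\qquad\int\sigma\to0.
\end{align}
Testing $V$ on $f-\int f$ shows that $\nu_1\geq\lambda-3(\int f)^2=1-O(1/n)$.

Write $\mu=\mu_1$ and let $-\bar\mu$ be the smallest eigenvalue of $B$. By Lemma~\ref{lem:spec}(b),
\[
 \nu_1-\eta\leq\mu\leq\nu_1\leq\bar\mu\leq\nu_1+\bar\eta.
\]
So we may assume that $n(\rho-1)$, $n(\mu-1)$, $n(\bar\rho-1)$, and $n(\bar\mu-1)$ converge to finite limits $r$, $w$, $\bar r$, and $\bar w$. Since $\eta+\bar\eta=\rho+\bar\rho-2$, these limits satisfy
\begin{align}\label{eq:constraints}
 w\leq\min\{r,0\},\qquad\bar w\leq\bar r,\qquad0\leq\bar w-w\leq r+\bar r.
\end{align}
Let $(a,b,c)/n\to(\alpha,\beta,\gamma)$, and define
\begin{align*}
 F_\pm(r,w):=e^r+e^{\gamma r+(\alpha+\beta)w}\pm e^{\beta r+(\alpha+\gamma)w}\pm e^{\alpha r+(\beta+\gamma)w}.
\end{align*}
We claim that
\begin{align}\label{eq:limits}
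 t_H(R)\geq F_+(r,w)-o(1)\qquad\text{and}\qquad t_H(B)=F_-(\bar r,\bar w)+o(1).
\end{align}

Let $K=\rho\,\varphi\otimes\varphi+\mu\,\varphi_1\otimes\varphi_1$. By Lemma~\ref{lem:spec}(a), $\|R^\ell-K^\ell\|_2^2\leq1-\mu^2\to0$ for all $\ell\geq1$. By Lemma~\ref{lem:spec}(d), the functions $\varphi$ and $\varphi_1$ and the kernels $R^\ell$ and $K^\ell$ with $\ell\leq n$ are uniformly bounded. Hence $t_H(R)=t_H(K)+o(1)$.

By~\eqref{eq:sigma} and the eigenvalue equations, $\varphi$ and $\varphi_1$ are within $o(1)$ in $L^2$ of functions that are constant on each of the sets $\{\sigma=1\}$ and $\{\sigma=-1\}$. These sets have measure $1/2+o(1)$. Along a subsequence, the pairs of constant values converge to $\sqrt2(\cos\chi,\sin\chi)$ and $\pm\sqrt2(-\sin\chi,\cos\chi)$, where $\chi\in[0,\pi/2]$ because $\varphi\geq0$. Consequently $K^a$ tends to the two-step kernel with matrix
\begin{align*}
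 2\begin{pmatrix}p_\alpha+q_\alpha\cos2\chi&q_\alpha\sin2\chi\\ q_\alpha\sin2\chi&p_\alpha-q_\alpha\cos2\chi\end{pmatrix},\qquad p_\alpha:=\frac{e^{\alpha r}+e^{\alpha w}}2,\quad q_\alpha:=\frac{e^{\alpha r}-e^{\alpha w}}2,
\end{align*}
and similarly for $K^b$ and $K^c$. Therefore $t_H(K)$ tends to
\begin{align*}
 4\Big(p_\alpha p_\beta p_\gamma+(p_\alpha q_\beta q_\gamma+q_\alpha p_\beta q_\gamma+q_\alpha q_\beta p_\gamma)\cos^22\chi+q_\alpha q_\beta q_\gamma\sin^32\chi\Big).
\end{align*}
Each $q$ lies between $0$ and the corresponding $p$, and $3\cos^22\chi+\sin^32\chi\geq1$. The limit is thus at least $4(p_\alpha p_\beta p_\gamma+q_\alpha q_\beta q_\gamma)=F_+(r,w)$.

In the same way, only the eigenvalues $\bar\rho$ and $-\bar\mu$ matter for $B$. As $B$ is close to $1-\sigma\otimes\sigma$, their eigenfunctions are within $o(1)$ of $\one$ and $\pm\sigma$, respectively. Formula~\eqref{eq:triple} now gives the second part of~\eqref{eq:limits}.

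\medskip

It remains to prove that $F_+(r,w)+F_-(\bar r,\bar w)>2$. The function $F_+$ is nondecreasing in $r$. For $F_-$, consider any $y\leq x$, and let $X,Y,Z\in(0,1]$ be the powers of $e^{y-x}$ with exponents $\alpha,\beta,\gamma$. Then
\begin{align*}
 F_-(x,y)&=e^x(1+XY-XZ-YZ)\geq e^x(1-X)(1-Y)\geq0,\\
 \partial_xF_-(x,y)&=e^x(1+\gamma XY-\beta XZ-\alpha YZ)\geq0.
\end{align*}
Also $F_-(x-t,y-t)=e^{-t}F_-(x,y)$. We may therefore subtract $\bar w-w$ from both $\bar r$ and $\bar w$ without increasing the sum. By~\eqref{eq:constraints}, we then have $\bar w=w\leq\min\{r,\bar r,0\}$ and $r+\bar r\geq0$. Next we decrease $r$ and $\bar r$, keeping both at least $w$, until $\bar r=-r$. This does not increase the sum either, and it leaves us with
\begin{align*}
 F_+(r,w)+F_-(-r,w)=2\Big(\cosh r+e^{(\alpha+\beta)w}\cosh\gamma r+e^{(\alpha+\gamma)w}\sinh\beta r+e^{(\beta+\gamma)w}\sinh\alpha r\Big).
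\end{align*}
Let $\zeta:=e^{(\alpha+\beta)w/2}\in(0,1]$. Since $h<2g\leq2g'$ and $w\leq0$, both $e^{(\alpha+\gamma)w}$ and $e^{(\beta+\gamma)w}$ are at most $\zeta$. As $\sinh\alpha|r|+\sinh\beta|r|\leq\sinh|r|$, the expression in brackets is at least
\begin{align*}
 \cosh r-\zeta\sinh|r|+\zeta^2.
\end{align*}
For $\zeta=1$ this equals $1+e^{-|r|}>1$. For $\zeta<1$, the Cauchy--Schwarz inequality gives $\zeta\sinh|r|+\sqrt{1-\zeta^2}\leq\cosh r$, so it is at least $\sqrt{1-\zeta^2}+\zeta^2>1$. This completes Case~2 and the proof.
\end{proof}

\section{Stability}\label{sec:stability}

For an odd cycle, equality holds in~\eqref{eq:common} for every graphon in which all degrees equal $1/2$. The theta graphs covered by Theorem~\ref{thm:ineq} behave differently: the even cycle forces every nearly extremal colouring to be quasirandom. Recall that the \emph{cut norm} $\|U\|_\square$ is the supremum of $|\int_{S\times T}U|$ over measurable sets $S,T\subseteq[0,1]$.

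\begin{theorem}\label{thm:stab}
There is an absolute constant $C$ with the following property. Let $H$ be a non-bipartite theta graph with $e(H)\geq n_0$ and $h<2g$, whose odd cycles have different lengths. If $\varepsilon\geq0$ and a graphon $W$ satisfies
\begin{align*}
 t_H(W)+t_H(1-W)\leq2^{1-e(H)}(1+\varepsilon),
\end{align*}
then $\|W-1/2\|_\square\leq C\varepsilon^{1/h}$.
\end{theorem}
\begin{proof}
Let $U=2W-1$. Theorem~\ref{thm:ineq} gives $D(U)\leq2\varepsilon/\varepsilon_0$. By~\eqref{eq:UV} and $D(U)\leq2$,
\begin{align*}
 \|U\|_\square\leq\|U\|\leq D(U)^{1/h}+2D(U)^{1/2}\leq4D(U)^{1/h}.
\end{align*}
Since $(2/\varepsilon_0)^{1/h}\leq\max\{1,2/\varepsilon_0\}$, the theorem follows.
\end{proof}

In particular, $W=1/2$ is the only graphon attaining equality in~\eqref{eq:common} for these graphs. The exponent $1/h$ cannot be improved. Indeed, let $\sigma:[0,1]\to\{-1,1\}$ have mean zero and let $U=t\,\sigma\otimes\sigma$ with $0<t\leq1$. Then $m_H(U)=1+t^h$ by~\eqref{eq:triple}, while $\|U\|_\square=t/4$.

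\begin{thebibliography}{99}

\bibitem{BMN24}
N.~Behague, N.~Morrison, and J.~A. Noel.
Off-diagonal commonality of graphs via entropy.
\emph{SIAM J. Discrete Math.}, 38(3):2335--2360, 2024.

\bibitem{BR80}
S.~A. Burr and V.~Rosta.
On the Ramsey multiplicities of graphs---problems and recent results.
\emph{J. Graph Theory}, 4(4):347--361, 1980.

\bibitem{C26}
H.~Chen.
Elementary proofs of commonality of the house graph and $K_4$ with one edge subdivided.
arXiv:2610.20149.

\bibitem{CHL23}
E.~Cs\'oka, T.~Hubai, and L.~Lov\'asz.
Locally common graphs.
\emph{J. Graph Theory}, 102(3):472--483, 2023.

\bibitem{E62}
P.~Erd\H{o}s.
On the number of complete subgraphs contained in certain graphs.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 7:459--464, 1962.

\bibitem{G59}
A.~W. Goodman.
On sets of acquaintances and strangers at any party.
\emph{Amer. Math. Monthly}, 66:778--783, 1959.

\bibitem{GLLV22}
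A.~Grzesik, J.~Lee, B.~Lidick\'y, and J.~Volec.
On tripartite common graphs.
\emph{Combin. Probab. Comput.}, 31(5):907--923, 2022.

\bibitem{HKKV23}
R.~Hancock, D.~Kr\'al', M.~Krnc, and J.~Volec.
Toward characterizing locally common graphs.
\emph{Random Structures Algorithms}, 62(1):181--218, 2023.

\bibitem{JST96}
C.~Jagger, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, and A.~Thomason.
Multiplicities of subgraphs.
\emph{Combinatorica}, 16(1):123--141, 1996.

\bibitem{KL24}
J.~S. Kim and J.~Lee.
Extended commonality of paths and cycles via Schur convexity.
\emph{J. Combin. Theory Ser. B}, 166:109--122, 2024.

\bibitem{KVW25}
D.~Kr\'al', J.~Volec, and F.~Wei.
Common graphs with arbitrary chromatic number.
\emph{Compos. Math.}, 161(3):594--634, 2025.

\bibitem{L12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem{R16}
S.~Raghuvanshi.
New results on Ramsey multiplicity and graph commonality.
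Research Science Institute, MIT, 2016.

\bibitem{S89}
A.~Sidorenko.
Cycles in graphs and functional inequalities.
\emph{Math. Notes}, 46(5):877--882, 1989.

\bibitem{S96}
A.~Sidorenko.
Randomness friendly graphs.
\emph{Random Structures Algorithms}, 8(3):229--241, 1996.

\bibitem{KNRS26}
Some advances on the Kohayakawa--Nagle--R\"odl--Schacht conjecture.
Preprint, arXiv:2612.09732.

\bibitem{T89}
A.~Thomason.
A disproof of a conjecture of Erd\H{o}s in Ramsey theory.
\emph{J. London Math. Soc.}, 39(2):246--255, 1989.

\end{thebibliography}

\end{document}
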